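\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{fullpage}

\newcounter{thm} \numberwithin{thm}{section}
\newtheorem{Theorem}[thm]{Theorem}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Claim}{Claim}


\begin{document}

\baselineskip=17pt

\title{Sharp exponents and unbounded growth for iterated sums of $A$ and $f(A)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $f$ is a polynomial of degree $d \geq 2$ and $A \subset \mathbb C$ is a large finite set, then
\[
\max \{ |kA|,|kf(A)| \} \geq |A|^{d-\epsilon}
\]
once $k$ exceeds a suitable power of $\log |A|$. The exponent $d$ is optimal. If $A$ is real and $f$ is a transcendental Pfaffian function, such as $x \ln x$ or $x^{\sqrt 2}$, the same is true with an arbitrarily large exponent. The best exponent previously known for polynomials, obtained with bounded $k$, was slightly above $3/2$, and unbounded growth was known for functions connected with algebraic groups, such as the logarithm. Both results come from versions of the Bombieri--Pila Theorem for generalised arithmetic progressions of large rank. We give applications to subset sums and to sets with small doubling.
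\end{abstract}

\maketitle

\section{Introduction}

For a finite set of numbers $A$ and a function $f$, write
\[
kA:=\{a_1+\dots+a_k : a_1,\dots,a_k \in A\}, \qquad f(A):=\{f(a) : a \in A\}.
\]
A non-linear function is expected to destroy additive structure, so that one of $kA$ and $kf(A)$ is much larger than $A$. The case $f(x)=\ln x$ is the sum-product problem of Erd\H{o}s and Szemer\'edi \cite{ES}. Elekes, Nathanson and Ruzsa \cite{ENR} proved that
\[
\max\{|kA|,|kf(A)|\} \gg |A|^{\frac32-2^{-k}}
\]
whenever $A \subset \mathbb R$ and $f$ is strictly convex. In this generality the exponent $3/2$ cannot be improved, even with $k=|A|^{o(1)}$ summands. Indeed, a construction of Jarn\'ik \cite{J} gives examples for which both sum sets have size $O(k|A|^{3/2})$.

The question is therefore how much more growth occurs for the functions that one meets in practice. Roche-Newton \cite{RN} proved that
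\begin{equation} \label{old}
\max\{|16A|,|16f(A)|\} \gg_f |A|^{\frac32+c}
\end{equation}
for a small $c>0$, under a condition on the zeroes of certain derivatives. Kokkinos and Roche-Newton \cite{KRN} corrected this condition slightly, and established \eqref{old} for every non-linear real polynomial, with $c=1/162$. The exponent $d$ was reached for polynomials of degree $d$ by Hanson, Roche-Newton and Rudnev \cite{HRNR}, using sums and differences, but only when $|A+A-A| \leq |A|^{1+o(1)}$.

Much more is known for the logarithm. Bourgain and Chang \cite{BC} showed that, for sets of integers, the exponent tends to infinity with $k$. For real sets this follows from work of Mudgal \cite{M} together with that of Gowers, Green, Manners and Tao \cite{GGMT}. See \cite{GK} and \cite{BSSZ} for recent lower and upper bounds, and \cite{HMS} for an extension to other algebraic groups. These results depend on the second group structure behind the logarithm, which has no counterpart for functions such as $x^3$ or $x \ln x$.

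This paper determines the correct exponent for two large classes of functions, when the number of summands is allowed to be a power of $\log |A|$. The first class is that of polynomials.

\begin{Theorem} \label{thm:poly}
For all $d \geq 2$, $h \geq 1$ and $\epsilon>0$ there exist $C$ and $N_0$ with the following property. If $f \in \mathbb C[x]$ has degree $d$, $A \subset \mathbb C$ is finite with $|A| \geq N_0$, and $k \geq (\log |A|)^C$, then
\[
|kA| \geq |A|^h \quad \text{or} \quad |kf(A)| \geq |A|^{d-\epsilon}.
\]
\end{Theorem}

Taking $h=d+1$ gives
\[
\max\{|kA|,|kf(A)|\} \geq |A|^{d-\epsilon} \quad \text{and} \quad |kA||kf(A)| \geq |A|^{d+1-\epsilon}.
\]
The set $A=\{1,\dots,N\}$ shows that both exponents are optimal for every $f \in \mathbb Z[x]$ of degree $d$.

The second class consists of the transcendental Pfaffian functions, defined in Section \ref{sec:prelim}. Examples on $(0,\infty)$ include the functions $\ln x$ and $\ln(e^x+1)$ studied in \cite{RN}, as well as $x\ln x$, $e^{x^2}$, $x^x$, $\arctan x$, and $x^{\gamma}$ for irrational $\gamma$. For all of these the growth is unbounded.

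\begin{Theorem} \label{thm:trans}
Let $f$ be a transcendental Pfaffian function on an open interval $I$. There exists $c=c(f)>0$ such that, for every finite $A \subset I$ with $|A| \geq 4$ and every $k \leq |A|$,
\[
\max\{|kA|,|kf(A)|\} \geq |A|^{c\frac{\log k}{\log\log |A|}}.
\]
\end{Theorem}

In particular, $(\log |A|)^{O_f(h)}$ summands give the exponent $h$. We stress that these theorems say nothing new for bounded $k$. We do not know whether a bounded number of summands suffices in general, as it does for the logarithm.

Our first application has no parameter $k$. Let $\Sigma(A)$ denote the set of subset sums of $A$. Erd\H{o}s and Szemer\'edi \cite{ES} conjectured that $N$ integers always have superpolynomially many subset sums or subset products, and gave examples with only $N^{O(\log N/\log\log N)}$ of each. Chang \cite{C1} proved a matching lower bound; see also \cite{Chi} for complex sets. It turns out that Chang's Theorem requires neither the integers nor the logarithm.

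\begin{Corollary} \label{cor:subset}
Let $A$ be a set of $N$ points in the domain of $f$, with $N$ large. Then
\[
\max\{|\Sigma(A)|,|\Sigma(f(A))|\} \geq
\begin{cases}
N^{d+1-o(1)} & \text{if $f$ is a polynomial of degree $d \geq 2$,}\\
N^{c(f)\frac{\log N}{\log\log N}} & \text{if $f$ is transcendental and Pfaffian,}
\end{cases}
\]
where $c(f)>0$.
\end{Corollary}

The examples above show that both bounds are optimal in general, up to the value of $c(f)$.

The second application concerns sets with $|X+X| \leq K|X|$. For strictly convex $f$, the Szemer\'edi--Trotter Theorem shows that $f$ maps $O(K^{O(1)}|X|^{2/3})$ elements of $X$ into $X$, and \eqref{old} lowers the exponent $2/3$ by a small constant. We obtain the best possible exponents, with a dependence on $K$ that is slightly worse than polynomial.

\begin{Corollary} \label{cor:doubling}
Let $\epsilon>0$ and $K \geq 4$, and let $X \subset \mathbb C$ be a finite set with $|X+X| \leq K|X|$. If $f$ is a polynomial of degree $d \geq 2$, then
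\[
|X \cap f^{-1}(X)| \leq K^{C(\log\log K)^2}|X|^{\frac1d+\epsilon},
\]
where $C=C(d,\epsilon)$. If $f$ is transcendental and Pfaffian, the same bound holds with $|X|^{\epsilon}$ in place of $|X|^{\frac 1d+\epsilon}$, and with $C=C(f,\epsilon)$.
\end{Corollary}

All of these results are deduced from Theorems \ref{thm:polygen} and \ref{thm:transgen}, which count the points of the graph of $f$ in a product of two generalised arithmetic progressions. For intervals of integers, such bounds are due to Bombieri and Pila \cite{BP}, and to Pila \cite{P} in the Pfaffian case. Our proofs build on their determinant method. The difficulty is that the progressions have arbitrary generators, so that a small determinant in $x$ and $f(x)$ need not vanish, and that their rank $r$ is almost as large as $\log |A|$.

Kiyohara \cite{Ki} has given bounds of Bombieri--Pila type for progressions which depend on the minimal distance between their points, a quantity over which we have no control. For bounded $r$, the transcendental case falls within the scope of the o-minimal counting theorems \cite{PW,BNZ}, and Chang \cite{C2} has treated the hyperbola. Our bounds are uniform in the generators and lose only $O(r)$ logarithmic factors.

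\subsection{Notation}
Logarithms written $\log$ have base $2$. The statements $X \ll Y$, $Y \gg X$ and $X=O(Y)$ mean that $X \leq CY$ for a constant $C$, and subscripts indicate parameters on which $C$ may depend. For a multi-index $\alpha$ we write $|\alpha|=\sum_i \alpha_i$. A \emph{progression} of rank $s \geq 1$ is a set
\[
P=\{x_0+u_1\omega_1+\dots+u_s\omega_s : u_i \in \mathbb Z,\ 0 \leq u_i<L_i\} \subset \mathbb C,
\]
where the $L_i \geq 2$ are integers and all $L_1\cdots L_s$ sums are distinct. We call $u_1,\dots,u_s$ the \emph{coordinates} of the corresponding element. Note that $s \leq \log |P|$.

\section{Preliminary results} \label{sec:prelim}

Let $I$ be an open interval, possibly unbounded. Real analytic functions $f_1,\dots,f_m$ on $I$ form a \emph{Pfaffian chain} if each $f_i'$ is a polynomial in $x,f_1,\dots,f_i$. A function $f$ is \emph{Pfaffian} if it is a polynomial in $x$ and the members of such a chain. It is \emph{transcendental} if $F(x,f(x))$ does not vanish identically for any non-zero $F \in \mathbb R[x,y]$.

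Khovanskii \cite{Kh} proved that a polynomial of degree $\beta$ in $x$ and a fixed chain of length $m$ either vanishes identically or has $O(\beta^{m+1})$ zeroes, with a constant depending on the chain. Differentiation raises the degree by a bounded amount. This gives the only property of Pfaffian functions that we need.

\begin{Theorem} \label{thm:Kh}
For every Pfaffian function $f$ on $I$ there is a constant $\kappa$ such that the following holds. If $F \in \mathbb R[x,y]$ has degree at most $T$ and $j \geq 0$, then the $j$th derivative of $F(x,f(x))$ either vanishes identically or has at most $(T+j+2)^{\kappa}$ zeroes in $I$.
\end{Theorem}

The next statement is an unconditional consequence of effective elimination theory, and can be found in Koiran \cite{Ko}.

\begin{Theorem} \label{thm:Ko}
Suppose that $G_1,\dots,G_m \in \mathbb Z[x_1,\dots,x_n]$ have coefficients of bit size at most $\lambda$ and have a common complex zero. Put $\sigma=2+\sum_i \deg G_i$. Then they have a common zero each of whose coordinates is a root of a non-zero integer polynomial with coefficients of bit size at most $\lambda 2^{(n\log \sigma)^{O(1)}}$.
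\end{Theorem}

We also require Banaszczyk's transference theorem \cite{Ba}.

\begin{Theorem} \label{thm:Ba}
Let $\Lambda$ be a full-rank lattice in an $s$-dimensional Euclidean space, all of whose non-zero vectors have length at least $1$. Then there are $s$ linearly independent linear forms of norm at most $s$ which take integer values on $\Lambda$.
\end{Theorem}

The following version of Freiman's Theorem, due to Raghavan \cite{Ra}, is used only for Corollary \ref{cor:doubling}. A \emph{convex progression} of dimension $n$ is the image of $\mathbb Z^n \cap \mathcal B$ under a homomorphism $\mathbb Z^n \to \mathbb C$, where $\mathcal B$ is a symmetric convex body.

\begin{Theorem} \label{thm:Ra}
Let $X \subset \mathbb C$ be finite with $|X+X| \leq K|X|$ and $K \geq 4$. For some $D \ll \log K \log\log K$, the set $X$ is covered by $2^D$ translates of a convex progression of dimension at most $D$ and size at most $2^D|X|$.
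\end{Theorem}

Finally, we recall the notion of a standard monomial. Let $z_1,\dots,z_n$ be real functions on a finite set $B$. Fix a total order on the formal monomials $z^{\alpha}$ which is preserved by multiplication and in which every monomial has finitely many predecessors. A monomial is \emph{standard} if, as a function on $B$, it is not a linear combination of smaller monomials. The standard monomials in an initial segment of the order form a basis for the span of that segment. Every divisor of a standard monomial is standard, since a relation for the divisor could be multiplied up.

\section{Polynomials and progressions}

\begin{Theorem} \label{thm:polygen}
Let $f \in \mathbb C[x]$ have degree $d \geq 2$. Let $P,Q \subset \mathbb C$ be progressions whose ranks sum to $r$, and put $M=|P||Q|$. Then
\[
|\{a \in P : f(a) \in Q\}| \leq (d\log M)^{O(r)}|Q|^{1/d},
\]
where the implied constant is absolute.
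\end{Theorem}

We will form a determinant from monomials in the coordinates of $a$ and $f(a)$, and in one more variable $\theta$, the fractional part of a random linear function of the coordinates of $a$. Restricting to the points where $\theta$ is small makes the determinant small. The randomness ensures that this restriction creates very few new relations among the monomials.

\begin{proof}
Let $A$ be the set to be counted, and put $D=d\log M$. After translating $P$ and applying an affine map to $Q$, we may assume that both progressions have base point $0$ and that $f(x)=x^d+\sum_{j<d}c_jx^j$. Let $P$ have rank $s$, side lengths $L_i$ and generators $\omega \in \mathbb C^s$, and let $Q$ have generators $\eta \in \mathbb C^{r-s}$. Write $u=u(a)$ for the coordinates of $a$ in $P$, and $v=v(a)$ for those of $f(a)$ in $Q$. Then
\begin{equation} \label{system}
(\omega\cdot u(a))^d+\sum_{j<d}c_j(\omega\cdot u(a))^j=\eta\cdot v(a), \qquad \forall\, a \in A.
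\end{equation}
Accordingly, we give the monomial $u^{\alpha}v^{\beta}$ the \emph{weight} $|\alpha|+d|\beta|$.

The first claim replaces $u$ by coordinates which are small, and whose powers will behave almost like integers. It is the reason that $|P|$ enters the theorem only logarithmically. Elimination theory was used in a similar way in \cite{C2} to pass to algebraic generators.

\begin{Claim} \label{claim:forms}
There are a prime $q$ with $\log q \leq D^{O(1)}$, and integer linear forms $\mu_i(u)$ and $\nu_i(u)$ for $1 \leq i \leq s$, with the following properties.
\begin{enumerate}[(a)]
\item The forms $\ell_i:=\mu_i+\nu_i/q$ are linearly independent, and $|\ell_i| \leq r^2$ on $A$.
\item Every product of $ds$ of the forms $\nu_i$, with repetitions allowed, agrees on $A$ with a real linear combination of monomials $u^{\alpha}v^{\beta}$ which have weight at most $ds$ and $|\alpha|<ds$.
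\end{enumerate}
\end{Claim}

\begin{proof}[Proof of Claim \ref{claim:forms}]
Let $Z$ be the set of non-zero $z \in \mathbb Z^s$ with $|z_i|<L_i$ for all $i$. Then $|Z| \leq M^2$, and $\omega\cdot z \neq 0$ for $z \in Z$. Consider \eqref{system} together with
\begin{equation} \label{proper}
t\prod_{z \in Z}(\omega\cdot z)=1
\end{equation}
as a system in the $r+d+1$ unknowns $\omega,\eta,c,t$. It has a complex solution. The number of equations, their degrees and the bit sizes of their coefficients are all $(dM)^{O(1)}$. Apply Theorem \ref{thm:Ko}, and let $b$ be the absolute value of the product of the leading coefficients of the resulting polynomials. We obtain a solution $\omega',\eta',c',t'$ whose coordinates are integral over $\mathbb Z[1/b]$, where $\log b \leq 2^{D^{O(1)}}$. Since $b$ has at most $\log b$ prime factors, there is a prime $q \nmid b$ with $\log q \leq D^{O(1)}$.

Define
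\[
U:=\{z \in \mathbb Z^s : \omega'\cdot z=0\}, \qquad \Lambda:=U+q\mathbb Z^s.
\]
If $z \in \Lambda \cap Z$, then $\omega'\cdot z=q(\omega'\cdot z')$ for some $z' \in \mathbb Z^s$. By \eqref{proper}, $1/q$ would then be integral over $\mathbb Z[1/b]$, which is false. Hence $\Lambda \cap Z$ is empty, and Theorem \ref{thm:Ba} applies with the norm $\|z\|^2=\sum_i (z_i/L_i)^2$. It provides independent forms $\ell_1,\dots,\ell_s$, integral on $\Lambda$, with $|\ell_i| \leq s^{3/2} \leq r^2$ on $A$. As $\mathbb Z^s/U$ is torsion-free, a basis of $U$ extends to a basis of $\mathbb Z^s$. Working in this basis, we can write $\ell_i=\mu_i+\nu_i/q$ with integer forms $\mu_i,\nu_i$, where $\nu_i$ vanishes on $U$. This proves (a).

For (b), consider the forms $x_{\sigma}:=\sigma(\omega')\cdot u$, with $\sigma \in \mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Their span is Galois invariant, and so is defined over $\mathbb Q$. Its annihilator is therefore spanned by $U$. It follows that each $\nu_i$ lies in this span, which has a basis consisting of at most $s$ of the $x_{\sigma}$. Every monomial of degree $ds$ in this basis is divisible by some $x_{\sigma}^d$. Applying $\sigma$ to \eqref{system} shows that
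\[
x_{\sigma}^d=\sigma(\eta')\cdot v-\sum_{j<d}\sigma(c_j')x_{\sigma}^j
\]
on $A$. Making this substitution and taking real parts gives (b).
\end{proof}

Now fix the parameters
\begin{equation} \label{params}
R:=4r^{2r}|Q|^{1/d}, \qquad J:=\lceil 2(r+2)\log (MRq^{dr})\rceil.
\end{equation}
Let $\mathcal P$ consist of the first $\lceil J(J+1)\log M\rceil$ primes greater than $J$, and let $p_*$ be the largest of them. Both $J$ and $p_*$ are at most $D^{O(1)}$. Put $\tau:=2Rp_*^{r+2}$. It suffices to prove that $|A| \leq \tau p_*^{r+1}$, so suppose for a contradiction that this fails.

For each $p \in \mathcal P$, the value of $(u,v)$ modulo $p$ divides $A$ into at most $p^r$ classes. As long as some class, for some $p \in \mathcal P$, has a positive number of remaining elements which is less than $\tau$, delete these elements. Each class is emptied at most once, so at most $\tau p_*^{r+1}$ elements are deleted. We are left with a non-empty set $A_0$ in which every non-empty class, for every $p \in \mathcal P$, has at least $\tau$ elements.

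Let $\rho(i)$ be the rank of the integer matrix of values on $A_0$ of the monomials $u^{\alpha}v^{\beta}$ of weight at most $i$. Define
\[
H:=\sum_{j=0}^J \rho(J-j), \qquad E:=\sum_{j=0}^J j\rho(J-j)>0.
\]

\begin{Claim} \label{claim:random}
There is a real affine function $\xi$ of $u$ with the following property. Put
\[
n:=\lfloor \xi \rfloor, \qquad \theta:=\xi-n, \qquad A_1:=\{a \in A_0 : \theta(a)<1/R\}.
\]
Then the functions $\theta^j\ell^{\alpha}v^{\beta}$ with $j+|\alpha|+d|\beta| \leq J$ span a space of dimension at least $H-H/J$ on $A_1$.
\end{Claim}

\begin{proof}[Proof of Claim \ref{claim:random}]
Let $\rho_p(i)$ be the rank modulo $p$ of the matrix defining $\rho(i)$. For $i \leq J$, a non-zero minor of order $\rho(i)$ has absolute value at most $M^{(J+1)\rho(i)}$, because $\rho(i) \leq M$ and the entries are at most $M^J$. It is divisible by $p^{\rho(i)-\rho_p(i)}$ for every prime $p$. Hence
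\[
\sum_{p \in \mathcal P}\sum_{i=0}^J(\rho(i)-\rho_p(i)) \leq (J+1)H\log M,
\]
and we may fix $p \in \mathcal P$ such that $\sum_{i=0}^J \rho_p(i) \geq H-H/J$.

Let $\xi=\xi_0+\xi_1u_1+\dots+\xi_su_s$, where the $\xi_i$ are independent and uniform in $[0,p)$. For distinct $a,a'$ the vectors $(1,u(a))$ and $(1,u(a'))$ are linearly independent. The values $\xi(a)$ are thus uniform and pairwise independent in $\mathbb R/p\mathbb Z$. Fix a non-empty class of $A_0$ modulo $p$ and an integer $0 \leq y<p$. The number of $a$ in the class with $\xi(a) \in [y,y+1/R)+p\mathbb Z$ has mean at least $\tau/(pR)$, and variance at most its mean. By Chebyshev's inequality it is zero with probability at most $pR/\tau$. There are at most $p^{r+1}$ choices of the class and of $y$, and $p^{r+2}R/\tau \leq 1/2$. So for some $\xi$ none of these numbers is zero.

For this $\xi$, the image of $A_1$ under $(u,v,n)$ modulo $p$ is $Y \times \mathbb F_p$, where $Y$ is the image of $A_0$ under $(u,v)$ modulo $p$. Since $p>J$, the functions $1,n,\dots,n^J$ are linearly independent on $\mathbb F_p$. Therefore the functions $n^ju^{\alpha}v^{\beta}$ with $j+|\alpha|+d|\beta| \leq J$ have rank $\sum_{j=0}^J\rho_p(J-j)$ modulo $p$ on $A_1$. Their rank over $\mathbb R$ is at least as large. They span the space in the claim, as $\theta+n$ is affine in $u$ and the $\ell_i$ form a basis for the linear forms in $u$.
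\end{proof}

Give $\theta^j\ell^{\alpha}v^{\beta}$ the weight $j+|\alpha|+d|\beta|$. Order these monomials by weight, then by $j$, then by $|\alpha|$, and finally lexicographically. Let $S$ be the set of monomials of weight at most $J$ which are standard on $A_1$. The \emph{total exponent} of a variable is the sum of its exponents over all members of $S$.

\begin{Claim} \label{claim:count}
We have $|S| \leq H \leq 2(r+2)E/J$. The total exponent of each $\ell_i$ is at most $E$, that of each $v_i$ is at most $E/d$, and that of $\theta$ is at least $E-H$.
\end{Claim}

\begin{proof}[Proof of Claim \ref{claim:count}]
Let $S_i$ consist of the members of $S$ of weight at most $i$, with $S_i$ empty for $i<0$. Take the members of $S_i$ in which $\theta$ has exponent exactly $j$, and divide them by $\theta^j$. The results are standard, so they are linearly independent on $A_1$ and hence on $A_0$. Thus there are at most $\rho(i-j)$ such members. It follows that
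\[
|S| \leq H, \qquad \sum_{t \geq 1}|S_{J-t}| \leq \sum_{t \geq 1}\sum_{i=0}^{J-t}\rho(i)=E.
\]
For $i=J$, Claim \ref{claim:random} says that the upper bounds $\rho(J-j)$ exceed the true numbers by at most $H/J$ altogether. The total exponent of $\theta$ is therefore at least $E-J\cdot H/J=E-H$.

Now let $z$ be any of the $r+1$ variables, and let $w$ be its weight. Division by $z^t$ maps the members of $S$ divisible by $z^t$ injectively into $S_{J-wt}$. Since $|S_i|$ is non-decreasing in $i$, the total exponent of $z$ is at most
\[
\sum_{t \geq 1}|S_{J-wt}| \leq \frac1w\sum_{t \geq 1}|S_{J-t}| \leq \frac Ew.
\]
In particular, the weights of the members of $S$ sum to at most $(r+1)E$. This sum also equals $J|S|-\sum_{t \geq 1}|S_{J-t}|$. Hence $J|S| \leq (r+2)E$, and the remaining inequality follows from $|S| \geq H/2$.
\end{proof}

\begin{Claim} \label{claim:integral}
On $A_1$, every monomial $\theta^j\ell^{\alpha}v^{\beta}$ is the sum of a function with values in $q^{-dr}\mathbb Z$ and a real linear combination of smaller monomials.
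\end{Claim}

\begin{proof}[Proof of Claim \ref{claim:integral}]
Since $-n=\theta-\xi$, the difference $(-n)^j-\theta^j$ is a combination of monomials of weight at most $j$ in which $\theta$ has exponent less than $j$. We may therefore replace our monomial by $(-n)^j\ell^{\alpha}v^{\beta}$.

Expand $\ell^{\alpha}=\prod_i(\mu_i+\nu_i/q)^{\alpha_i}$. The terms with fewer than $ds$ factors $\nu_i$ contribute a function with values in $q^{-dr}\mathbb Z$. By Claim \ref{claim:forms}(b), each of the other terms is a combination of monomials $\ell^{\alpha'}v^{\beta'}$ of weight at most $|\alpha|$ with $|\alpha'|<|\alpha|$. After multiplication by $(\theta-\xi)^jv^{\beta}$, these give only monomials smaller than $\theta^j\ell^{\alpha}v^{\beta}$.
\end{proof}

To finish, choose $|S|$ points of $A_1$ at which the values of the members of $S$ have a non-zero determinant $\Delta$. By Claim \ref{claim:integral}, subtracting from each column a combination of earlier columns puts all entries in $q^{-dr}\mathbb Z$. So $|\Delta| \geq q^{-drH}$.

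On the other hand, $|S|! \leq M^H$. On $A_1$ we have $0 \leq \theta<1/R$ and $|\ell_i| \leq r^2$, and the $v_i$ are bounded by the side lengths of $Q$, whose product is $|Q|$. Expanding the determinant and using Claim \ref{claim:count} gives
\[
|\Delta| \leq M^HR^{H-E}r^{2rE}|Q|^{E/d}=(MR)^H4^{-E}.
\]
Comparing the two bounds, and then using \eqref{params} and Claim \ref{claim:count}, we find that
\[
2E \leq H\log(MRq^{dr}) \leq \frac{HJ}{2(r+2)} \leq E.
\]
This is a contradiction.
\end{proof}

\section{Transcendental functions and progressions}

\begin{Theorem} \label{thm:transgen}
Let $f$ be a transcendental Pfaffian function on an open interval $I$. Let $P,Q \subset \mathbb R$ be progressions whose ranks sum to $r$, and put $M=|P||Q|$. Then
\[
|\{a \in P \cap I: f(a) \in Q\}| \leq (\log M)^{O_f(r)}.
\]
\end{Theorem}

The exponent must grow linearly with $r$. To see this, take $f(x)=\ln x$ and $P=\{1,\dots,N\}$, and let $Q$ be generated by the logarithms of the first $r-1$ primes, with side lengths $\lceil \log N\rceil$. The number of points is then $\gg_r(\log M)^{r-1}$.

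The idea of the proof is that transcendence provides polynomials in $x$ and $f(x)$ of degree $T$ whose sizes on two parts of the set differ by a factor of nearly $2^{T^2}$. Integrality turns this approximate separation into an exact one, so that the dimensions of certain spaces of polynomials are almost additive over the two parts. These dimensions are at most $(\log M)^{O_f(r)}$, which limits how often the set can be split.

\begin{proof}
All constants in this proof may depend on $f$. Let $A$ be the set to be counted, which we assume is non-empty. For $a \in A$, let $z(a) \in \mathbb Z^r$ list the coordinates of $a$ in $P$ and of $f(a)$ in $Q$. Put
\[
t:=\lceil C_0(\log M)^2\rceil, \qquad T:=t^4, \qquad J:=t^6,
\]
where $C_0$ is a large constant. Let $V$ be the space of functions $F(x,f(x))$ on $I$ with $F \in \mathbb R[x,y]$ and $\deg F \leq T$. As $f$ is transcendental,
\[
n:=\dim V=(T+1)(T+2)/2.
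\]
Each $g \in V$ agrees on $A$ with a real polynomial in $z$ of degree at most $T$.

\begin{Claim} \label{claim:separate}
There is a constant $C_1 \geq 1$, independent of $C_0$, with the following property. For every $B \subset A$ with $|B| \geq T^{C_1}$, there exists $g \in V$ such that each of the sets
\[
\{a \in B : |g(a)| \geq 1\}, \qquad \{a \in B : |g(a)|<2^{-T^2/2}\}
\]
has at least $T^{-C_1}|B|$ elements.
\end{Claim}

\begin{proof}[Proof of Claim \ref{claim:separate}]
Let $B' \subset B$ satisfy $|B'| \geq |B|/2$. If $C_1$ is large, Theorem \ref{thm:Kh} shows that no non-zero member of $V$ vanishes on $B'$. Choose $n$ points of $B'$ which maximise the absolute value of the evaluation determinant of a basis of $V$. By Cramer's rule, the Lagrange basis $g_1,\dots,g_n$ of $V$ for these points satisfies $|g_i| \leq 1$ on $B'$. Consequently, every $g \in V$ satisfies $|g| \geq \frac1n\max_{B'}|g|$ at one of the $n$ points.

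Starting from $B$, remove such an $n$-tuple $\lfloor |B|/(2n)\rfloor$ times. From now on $B'$ denotes the remaining set, and $g_1,\dots,g_n$ the Lagrange basis chosen as above for it. Then
\begin{equation} \label{remez}
g \in V,\ \max_{B'}|g| \geq n \implies |\{a \in B : |g(a)| \geq 1\}| \geq \lfloor |B|/(2n)\rfloor,
\end{equation}
because each removed tuple supplies one such point.

Cut the interval $[\min B',\max B']$ at the zeroes of those functions $g_i \pm 1$ and $g_i^{(n)}$ which do not vanish identically. By Theorem \ref{thm:Kh} there are $T^{O(1)}$ cuts. If $C_1$ is large, one of the resulting open intervals $(b,b')$ contains at least $T^{-O(1)}|B|$ points of $B'$. Throughout this interval, $|g_i| \leq 1$ and $g_i^{(n-1)}$ is monotone.

Divide $(b,b')$ into the sets
\[
I_{\delta}:=\{x : \delta<\min\{x-b,b'-x\} \leq 2\delta\},
\]
where $\delta$ runs over the integer powers of $2$. We check that only $O(T)$ of them meet $P$. Suppose that $4(e+1)$ of them do, with $e \geq 1$. By symmetry, we may assume that at least half of these meet $P$ in the left half of $(b,b')$. Taking every second one gives $x_0>\dots>x_e>b$ in $P$ with $x_{i+1}-b<(x_i-b)/2$. Each of the positive numbers $x_0-x_e,\dots,x_{e-1}-x_e$ is more than twice the next, so they have $2^e$ distinct subset sums. These sums lie in $e(P-P)$, which has at most $(2e)^rM$ elements. Since $r \leq \log M$, we get $e \ll (\log M)^2 \leq T$.

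Each $I_{\delta}$ is a union of $80$ intervals of length at most $\delta/40$. Hence, for some $\delta$, there is such an interval $I' \subset I_{\delta}$ containing at least $T^{-O(1)}|B|$ points of $B$.

Put $j=n-1$ and let $x \in I'$, so that $[x-\delta,x+\delta] \subset (b,b')$. The $j$th finite differences of $g_i$ with step $\delta/j$, on $[x-\delta,x]$ and on $[x,x+\delta]$, have absolute value at most $2^j$. By the mean value theorem, each of these intervals contains a point where $|g_i^{(j)}| \leq (2j/\delta)^j$. By monotonicity, the same bound holds at $x$.

Finally, choose $g=\sum_i c_ig_i$ with $\max_i|c_i|=n$ whose derivatives of orders $0,\dots,j-1$ vanish at some point of $I'$. This is possible because there are only $n-1$ linear conditions. By Taylor's Theorem, everywhere on $I'$ we have
\[
|g| \leq n^2\Big(\frac{2j}{\delta}\Big)^j\frac{(\delta/40)^j}{j!} \leq n^27^{-j} \leq 2^{-n}<2^{-T^2/2}.
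\]
The $c_i$ are values of $g$ on $B'$, so \eqref{remez} also applies to $g$. The claim follows.
\end{proof}

For $B \subset A$, let $H_i(B)$ be the dimension of the space of functions on $B$ given by real polynomials in $z$ of degree at most $i$. Write $H(B):=H_J(B)$.

Order the monomials in $z$ by degree and then lexicographically, so that $H_i(B)$ counts the standard monomials of degree at most $i$. A standard monomial $z^{\alpha}$ of degree exactly $i$ gives rise to the $i$ pairs $(l,z^{\alpha}/z_l^j)$ with $1 \leq j \leq \alpha_l$. Each pair involves a standard monomial of degree less than $i$, and determines $z^{\alpha}$. Hence $i(H_i(B)-H_{i-1}(B)) \leq rH_{i-1}(B)$. Summing over $J-T<i \leq J$ yields
\begin{equation} \label{slow}
H(B)-H_{J-T}(B) \leq \frac{2rT}{J}H(B).
\end{equation}

\begin{Claim} \label{claim:additive}
Let $B_1$ and $B_2$ be non-empty subsets of $B \subset A$, and let $W>0$. Suppose that some $g \in V$ satisfies $|g| \geq 1$ on $B_1$ and $|g| \leq 2^{-W}$ on $B_2$. Then
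\[
H(B_1)+H(B_2) \leq \Big(1+\frac{2rT}{J}+\frac{5J\log M}{W}\Big)H(B).
\]
\end{Claim}

\begin{proof}[Proof of Claim \ref{claim:additive}]
Put $h=H(B)$, $h_1=H_{J-T}(B_1)$ and $h_2=H(B_2)$. Choose a set $B_1' \subset B_1$ of $h_1$ points, and $h_1$ monomials of degree at most $J-T$, whose matrix of values $X_1$ is invertible. Here rows correspond to points. Choose a set $B_2' \subset B_2$ of $h_2$ points with $H(B_2')=h_2$, and let $X_2$ be the matrix of values of the same $h_1$ monomials on $B_2'$.

Let $Y$ be the matrix of values on $B_1' \cup B_2'$ of all monomials of degree at most $J$. Its rank is at most $h \leq M$, so all of its minors are integers of absolute value at most $\Delta:=M^{(J+1)h}$. The dimension $e$ of its left kernel satisfies $h_1+h_2 \leq h+e$. In view of \eqref{slow}, applied to $B_1$, it is enough to show that $We \leq 5Jh\log M$. We may assume that $e>0$.

Choose a basis for the column space of $Y$ from among its columns. The left kernel is the orthogonal complement of this space, and orthogonal complements have the same Pl\"ucker coordinates up to order, signs and scaling. The left kernel therefore has a basis, forming the rows of a real matrix $(K_1 \ K_2)$, whose $e \times e$ minors are integers of absolute value at most $\Delta$. Here the columns of $K_i$ are indexed by $B_i'$. The rows of $Y$ indexed by $B_2'$ are independent, so $K_1$ has rank $e$. Thus some $e \times e$ minor of $K_1$ has absolute value at least $1$.

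The product of $g$ with any monomial of degree at most $J-T$ lies in the column space of $Y$. Writing $G_i$ for the diagonal matrix of values of $g$ on $B_i'$, we obtain $K_1G_1X_1+K_2G_2X_2=0$. That is,
\[
K_1=-K_2G_2(X_2X_1^{-1})G_1^{-1}.
\]
Every minor of $X_2X_1^{-1}$ is, up to sign, a maximal minor of $\binom{X_1}{X_2}X_1^{-1}$. It is therefore a minor of $Y$ divided by the non-zero integer $\pm\det X_1$, and has absolute value at most $\Delta$. By the Cauchy--Binet formula, every $e \times e$ minor of $K_1$ has absolute value at most $\binom{h_2}{e}\Delta^22^{-We}$. Hence
\[
We \leq h+2\log \Delta \leq 5Jh\log M. \qedhere
\]
\end{proof}

We now combine the two claims. Put $c=1/(12C_1)$, and choose a non-empty set $B \subset A$ which minimises $H(B)/|B|^c$. It suffices to show that $|B|<T^{C_1}$, since then
\[
|A| \leq H(A)^{1/c}|B| \leq (J+1)^{r/c}T^{C_1} \leq (\log M)^{O(r)}.
\]

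Suppose that $|B| \geq T^{C_1}$, and take $g$ from Claim \ref{claim:separate}. Put $m=\lceil 2C_1\log T\rceil$ and $W=T^2/(2m)$. For $0 \leq i \leq m$, let $\pi_i$ be the proportion of $B$ on which $|g|<2^{-iW}$. The ratios $\pi_i/(1-\pi_i)$ are non-increasing and lie in $[T^{-C_1},T^{C_1}]$. So for some $i<m$,
\[
\frac{\pi_i}{\pi_{i+1}}\cdot\frac{1-\pi_{i+1}}{1-\pi_i} \leq 2.
\]
Both factors are at least $1$, and hence both are at most $2$. Equivalently,
\begin{equation} \label{layer}
\pi_i-\pi_{i+1} \leq \min\{\pi_{i+1},1-\pi_i\}.
\end{equation}
Define
\[
B_1:=\{a \in B : |g(a)| \geq 2^{-iW}\}, \qquad B_2:=\{a \in B : |g(a)|<2^{-(i+1)W}\},
\]
and let $\gamma \leq \gamma'$ be the densities of these two sets in $B$. The minimality of $B$, and Claim \ref{claim:additive} applied to $2^{iW}g$, give
\[
\gamma^c+(\gamma')^c \leq \frac{H(B_1)+H(B_2)}{H(B)} \leq 1+\frac{2r+10m\log M}{t^2} \leq 1+\frac1t.
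\]
The last step holds for large $C_0$, because $r \leq \log M \leq \sqrt t$ and $m \ll \log t$.

On the other hand, \eqref{layer} gives $\gamma' \geq 1-2\gamma$, and so $\gamma' \geq 1/3$. Therefore
\[
1-(\gamma')^c \leq c\ln\frac{1}{\gamma'} \leq c\,\frac{1-\gamma'}{\gamma'} \leq 6c\gamma \leq \frac{\gamma^c}{2}.
\]
It follows that $\gamma^c \leq 2/t$. But $\gamma^c \geq T^{-cC_1}=t^{-1/3}$, which is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:poly} and \ref{thm:trans}}

To pass from sum sets to progressions we use maximal dissociated sequences, as in work of Tao and Vu \cite{TV}.

\begin{Lemma} \label{lem:cover}
Let $L \geq 2$ and $k \geq L^2$ be integers, and let $X \subset \mathbb C$ satisfy $|X| \geq 2$ and $|kX|<L^L$. Then there exists $s \geq 1$ with $L^s \leq |kX|$ such that $X$ is covered by $2^sL$ progressions of rank $s$ and size $L^s$. These progressions are real if $X$ is real.
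\end{Lemma}

\begin{proof}
Fix $x_0 \in X$. Call a sequence $\omega_1,\dots,\omega_s \in X-x_0$ \emph{free} if the $L^s$ sums $\sum_i u_i\omega_i$ with integers $0 \leq u_i<L$ are distinct. For $s \leq L$ these sums lie in $k(X-x_0)$, and so $L^s \leq |kX|$. In particular there is no free sequence of length $L$, and we may take a longest one. By maximality, every $x \in X$ satisfies a relation
\[
t(x-x_0)=\sum_i \pm u_i\omega_i
\]
with integers $1 \leq t<L$ and $0 \leq u_i<L$. Each choice of $t$ and of the signs gives one progression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Put $N=|A|$ and $L=\lfloor(\log N)^{C/2}\rfloor$, where $C \geq 4$, and suppose that both conclusions fail. For large $N$, Lemma \ref{lem:cover} applies to both $A$ and $f(A)$. It gives progressions $P$ and $Q$, with ranks summing to
\[
r \leq \frac{(h+d)\log N}{\log L},
\]
such that $|P| \leq N^h$, $|Q| \leq N^{d-\epsilon}$, and at least $N/(2^rL^2)$ elements $a \in P$ satisfy $f(a) \in Q$. By Theorem \ref{thm:polygen},
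\[
N \leq 2^rL^2\big(d(h+d)\log N\big)^{O(r)}N^{1-\epsilon/d} \leq N^{O((h+d)/C)}N^{1-\epsilon/d},
\]
provided that $N$ is large in terms of $C$, $d$ and $h$. This is a contradiction if $C$ is a sufficiently large multiple of $d(h+d)/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
Put $N=|A|$ and $S=\max\{|kA|,|kf(A)|\}$. Suppose that $S<N^{c\log k/\log\log N}$, where $c$ is small. Then $\log S \leq (\log N)^2$. Since $S \geq N$, we also have $k>(\log N)^{1/c}$, so that $k$ and $N$ are large. The integer $L=\lfloor k^{1/4}\rfloor$ therefore satisfies $S<L^L$ and $L^2 \leq N^{1/2}$. By Theorem \ref{thm:Kh}, $f$ takes each value $O_f(1)$ times, so $|f(A)| \geq 2$.

Apply Lemma \ref{lem:cover} to $A$ and $f(A)$, and then Theorem \ref{thm:transgen} to each pair of progressions. For some $r \leq 2\log S/\log L$, this gives
\[
N \leq 2^rL^2(2\log S)^{O_f(r)} \leq N^{1/2}(\log N)^{O_f(r)}.
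\]
Hence $\log S \gg_f \log N\log k/\log\log N$, which is a contradiction if $c$ is small enough.
\end{proof}

\section{Applications to subset sums and sets with small doubling}

The first application uses a greedy argument going back to Erd\H{o}s and Heilbronn \cite{EH}.

\begin{Lemma} \label{lem:greedy}
Let $X \subset \mathbb C$ be finite and let $k \in \mathbb N$. By deleting at most $2k\log|\Sigma(X)|$ elements of $X$, one can obtain a set $X'$ with $|kX'| \leq 2|\Sigma(X)|$.
\end{Lemma}

\begin{proof}
Start with $Y=\{0\}$. While some remaining $x \in X$ satisfies $|(Y+x)\setminus Y|>|Y|/(2k)$, delete $x$ and replace $Y$ by $Y \cup (Y+x)$. Each step increases $\log|Y|$ by at least $1/(2k)$, and $Y$ always consists of subset sums of the original set. This bounds the number of deletions. At the end, the triangle inequality gives $|(Y+y)\setminus Y| \leq |Y|/2$ for every $y \in kX'$. Each such $y$ is thus a difference of two elements of $Y$ in at least $|Y|/2$ ways, and so $|kX'| \leq 2|Y|$.
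\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:subset}]
As $f$ takes each value boundedly many times, we may pass to a positive proportion of $A$ and assume that $f$ is injective on $A$. Let $S$ be the maximum in the statement. We may assume that $\log S \leq (\log N)^2$. Apply Lemma \ref{lem:greedy} to $A$ and to $f(A)$ with $k=\lfloor N/(8(\log N)^2)\rfloor$. We obtain $A' \subset A$ with $|A'| \geq N/2$ and
\[
\max\{|kA'|,|kf(A')|\} \leq 2S.
\]
In the transcendental case, Theorem \ref{thm:trans} finishes the proof.

In the polynomial case, fix $\epsilon>0$. By Theorem \ref{thm:poly}, there is $k_0 \leq (\log N)^{O_{d,\epsilon}(1)}$ such that $|k_0X| \geq (N/2)^{d-\epsilon}$ for $X=A'$ or $X=f(A')$. Repeated use of the inequality $|Y+Z| \geq |Y|+|Z|-1$ gives
\[
2S \geq |kX| \geq \lfloor k/k_0\rfloor(|k_0X|-1) \geq N^{d+1-2\epsilon}
\]
for large $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:doubling}]
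Take $D \geq 2$ and a convex progression $\mathcal C$, defined by a body $\mathcal B$, from Theorem \ref{thm:Ra}. Choose a maximal set of lattice points in $k\mathcal B$ whose non-zero differences lie outside $\mathcal B$. Comparing volumes shows that it has at most $(2k+1)^D$ elements. Thus $|k\mathcal C| \leq (2k+1)^D|\mathcal C|$.

By the pigeonhole principle, there is a set $A$ of size $N \geq 4^{-D}|X \cap f^{-1}(X)|$ such that $A$ and $f(A)$ each lie in a translate of $\mathcal C$. For every $k$ we then have
\[
\max\{|kA|,|kf(A)|\} \leq (6k)^D|X|.
\]
We may assume that $N$ is large. Put $h=d$ in the polynomial case, and let $h>1/\epsilon$ in the transcendental case. Let $\delta>0$ be small in terms of $h$ and $\epsilon$. In the following, constants depend on the same parameters as $C$. Apply Theorem \ref{thm:poly} or Theorem \ref{thm:trans} with $k$ a sufficiently large power of $\log N$, rounded up. This gives
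\[
N^{h-\delta} \leq (\log N)^{O(D)}|X| \leq D^{O(D)}N^{\delta}|X|,
\]
where the last step uses $(\ln N)^m \leq m!\,\delta^{-m}N^{\delta}$. Therefore
\[
|X \cap f^{-1}(X)| \leq D^{O(D)}|X|^{1/(h-2\delta)}.
\]
Since $D\log D \ll \log K(\log\log K)^2$, both assertions follow.
\end{proof}

\end{document}
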